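\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\SO}{\operatorname{SO}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Norm}{\operatorname{Norm}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sN}{\mathsf{N}}

\title[Martingales and Diophantine approximation on spheres]
{A martingale proof of the effective estimate and the Central Limit Theorem
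for Diophantine approximation on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Ouaggag on the number of rational
approximations, at the critical exponent, to a point of the sphere $S^d$,
$d\geq 3$: the almost sure estimate with a square-root error term, and the
Central Limit Theorem. Once independent binary digits are adjoined to the space
of orthogonal lattices, the error term becomes, up to a negligible quantity, a
martingale with stationary increments. The only dynamical input is the classical
decay of matrix coefficients. The argument also shows that the limiting variance
is positive and that the exponent $1/2$ cannot be lowered.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Fix $c>0$. Almost every $\alpha\in\bR^d$ has infinitely many rational
approximations with $\|\alpha-p/q\|_\infty<c\,q^{-1-1/d}$, and Schmidt
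\cite{Sch60} showed that the number of those with $q<e^T$ is a constant multiple
of $T$, up to an error $O_{\alpha,\varepsilon}(T^{1/2+\varepsilon})$.

In the \emph{intrinsic} version of this problem, both $\alpha$ and its
approximants lie on the unit sphere $S^d\subset\bR^{d+1}$. Kleinbock and Merrill
\cite{KMe15} proved theorems of Dirichlet and Khinchin type in this setting,
which identify $1/q$ as the critical rate. The corresponding counting function is
\[
\sN_{T,c}(\alpha):=\Big|\Big\{(p,q)\in\bZ^{d+1}\times\bN:\ \frac pq\in S^d,\
1\leq q<\cosh T,\ \Big\|\alpha-\frac pq\Big\|<\frac cq\Big\}\Big|,
\]
where $\|\cdot\|$ is the Euclidean norm. Its growth was determined by Alam and
Ghosh.

\begin{thm}[\cite{AG22}]
There is a constant $C_{c,d}>0$ such that $\sN_{T,c}(\alpha)/T\to C_{c,d}$ for
almost every $\alpha\in S^d$.
\end{thm}

Error terms with a power saving were then found by Ouaggag \cite{Oua23} and by
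Kelmer and Yu \cite{KY23}. Effective estimates are now also known on rank one
flag varieties \cite{Pfi25} and on Grassmannians \cite{PY26}. On the sphere,
Ouaggag \cite{Oua24} reached Schmidt's exponent $1/2+\varepsilon$ and proved a
Central Limit Theorem, the counterpart of the Euclidean results in
\cite{DFV17,BG19}. His proof combines effective equidistribution of all orders
for translated spheres, the integrability estimate of Eskin, Margulis and Mozes,
truncation in the cusps, the spectral theory of Eisenstein series, and the method
of cumulants.

We prove both theorems of \cite{Oua24} without any of these tools. Apart from
textbook facts, we use the decay of matrix coefficients
(Theorem~\ref{thm:mixing}) and the classical limit theorems for martingales with
stationary increments (Theorem~\ref{thm:martingale}).

\subsection{First main result: The square-root error term}

\begin{thm}[first main result]\label{thm:first}
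Let $d\geq3$ and $c>0$. For almost every $\alpha\in S^d$ and every
$\varepsilon>0$,
\[
\sN_{T,c}(\alpha)=C_{c,d}\,T+O_{\alpha,\varepsilon}\big(T^{\frac12+\varepsilon}\big)
\qquad\text{as }T\to\infty.
\]
\end{thm}

\begin{remark}
As in \cite{Oua24}, the constant $C_{c,d}$ is the volume of the domain $F_1$
defined in \eqref{eq:F}. The hypothesis $d\geq 3$ enters through the convergence
of $\sum_k k^{-d/2}$ in Lemma~\ref{lem:siegel}.
\end{remark}

\medskip\noindent\textbf{Outline of Section \ref{sec:estimate}.}
We work with the space $\cX$ of lattices on the light cone and the domains $F_T$
used in \cite{KMe15,AG22}. There are three steps.

First, the primitive points of every such lattice are $\sqrt2$-separated. This is
the disjointness of Ford horoballs exploited by Sullivan \cite{Sul82}. Together
with the Cauchy--Schwarz inequality, it gives the only second moment bound that
we need.

Second, we show that for a Haar-generic lattice, the number of points in $F_T$
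equals $\sN_{T,c}(\alpha)+o(\sqrt T)$ for an associated $\alpha\in S^d$. All
further estimates can therefore be made for the invariant measure on $\cX$.
Thickening the initial measure is a familiar device; see \cite{DFV17,KY23}.

Third, we write the centered lattice point count as a martingale plus a
coboundary. This is Gordin's method \cite{Gor69}. It was applied to geodesic and
diagonal flows by Conze and Le Borgne \cite{CL01,LB02}, whose filtrations come
from partitions of the space into pieces of horospheres, and the possibility of
using \cite{LB02} for Siegel transforms in high dimension is noted in
\cite{DFV17}. We avoid constructing a partition by placing a \emph{random} dyadic
grid on each horosphere. Conditional expectations are then exact averages over
cubes, and their norms are integrals of matrix coefficients. The corners of the
cubes, suitably rescaled, follow a random walk of the kind that Simmons and Weiss
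\cite{SW19} used to track diagonal orbits.

\subsection{Second main result: Gaussian fluctuations}

Let $\mu_{S^d}$ be the rotation-invariant probability measure on $S^d$, and let
$\Norm_\sigma$ be the distribution function of the centered normal law with
variance $\sigma^2$.

\begin{thm}[second main result]\label{thm:second}
Let $d\geq3$ and $c>0$. There is $\sigma=\sigma(c,d)>0$ such that, for every
$\xi\in\bR$,
\begin{equation}\label{eq:clt}
\lim_{T\to\infty}\mu_{S^d}\Big(\Big\{\alpha\in S^d:\
\frac{\sN_{T,c}(\alpha)-C_{c,d}\,T}{\sqrt T}<\xi\Big\}\Big)=\Norm_\sigma(\xi).
\end{equation}
Moreover, for almost every $\alpha\in S^d$,
\begin{equation}\label{eq:lil}
\limsup_{T\to\infty}\frac{\sN_{T,c}(\alpha)-C_{c,d}\,T}{\sqrt{2T\log\log T}}=\sigma.
\end{equation}
\end{thm}

\begin{remark}
The variance is given by the series of correlations \eqref{eq:variance}, as in
\cite{Oua24}. That paper states \eqref{eq:clt} with $\sigma\geq0$, and leaves
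open whether $\sigma$ is positive and whether the exponent $1/2$ in
Theorem~\ref{thm:first} is optimal. Theorem~\ref{thm:second} answers both
questions affirmatively.
\end{remark}

\medskip\noindent\textbf{Outline of Section \ref{sec:clt}.}
If $\sigma$ vanished, the integrality of the lattice point count would produce a
non-constant eigenfunction for a mixing flow. This argument is borrowed from the
theory of bounded remainder sets \cite{FKS73,Pet73}. The limit laws follow from
those for the martingale of Section~\ref{sec:estimate}. We pass from the
invariant measure to an absolutely continuous one by an observation of Eagleson
\cite{Eag76}, whose short proof is included.

\section{Effective estimate for the counting function}\label{sec:estimate}

From now on $d\geq3$ and $c>0$ are fixed, and implied constants may depend on
them.

\subsection{The space of lattices on the light cone}

Let $Q(x)=x_1^2+\dots+x_{d+1}^2-x_{d+2}^2$, let $B$ be the symmetric bilinear
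form with $B(x,x)=Q(x)$, and put
\[
\cV:=\{x\in\bR^{d+2}:Q(x)=0,\ x_{d+2}>0\},\qquad \Lambda_0:=\cV\cap\bZ^{d+2}.
\]
Thus $\Lambda_0$ consists of the pairs $(p,q)\in\bZ^{d+1}\times\bN$ with
$p/q\in S^d$. The group $G:=\SO(Q)^\circ$ is simple with trivial center, and acts
transitively on $\cV$. Let $K\cong\SO(d+1)$ be the subgroup that rotates the
first $d+1$ coordinates. The stabilizer $\Gamma$ of $\Lambda_0$ in $G$ is a
non-uniform arithmetic lattice, so the space
$\cX:=\{g\Lambda_0:g\in G\}\cong G/\Gamma$ has a $G$-invariant probability
measure $\mu$. We write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for the
$L^2$ norm and inner product on a probability space, and $\|g\|$ for the operator
norm.

We shall use the coordinates
\[
y=(x_1,\dots,x_d),\qquad r=x_{d+2}+x_{d+1},\qquad s=x_{d+2}-x_{d+1},
\]
in which $Q=\|y\|^2-rs$. On $\cV$ we have $r,s\geq0$ and $rs=\|y\|^2$. Lebesgue
measure on $\bR^{d+2}$ is proportional to $|r|^{-1}dy\,dr\,dQ$. Hence
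$r^{-1}dy\,dr$ is a $G$-invariant Radon measure on $\cV$, and by transitivity it
is the only one up to a scalar.

For $t\in\bR$ and $z\in\bR^d$, define $a_t,u_z\in G$ by
\[
a_t(y,r,s)=(y,e^{-t}r,e^ts),\qquad
u_z(y,r,s)=\big(y+rz,\ r,\ s+2y\cdot z+r\|z\|^2\big).
\]
Set $b:=\log2$ and $a:=a_b$. Then
\begin{equation}\label{eq:commute}
u_zu_{z'}=u_{z+z'}\qquad\text{and}\qquad a\,u_z=u_{2z}\,a.
\end{equation}
Finally, for $T\geq0$ let $\chi_T$ be the indicator function of the bounded set
\begin{equation}\label{eq:F}
F_T:=\{x\in\cV:\ \|y\|<c,\ c\leq r<ce^T\}.
\end{equation}

\subsection{The Siegel transform}

For a function $f$ on $\cV$ and $\Lambda\in\cX$, put
$\widehat f(\Lambda):=\sum_{x\in\Lambda}f(x)$. The first part of the next lemma
is the usual mean value formula.

\begin{lem}\label{lem:siegel}
There is a positive multiple $\vol$ of the measure $r^{-1}dy\,dr$ such that:
\begin{enumerate}
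\item[(i)] $\int_\cX\widehat f\,d\mu=\int_\cV f\,d\!\vol$ for every Borel
function $f\geq0$;
\item[(ii)] $\|\widehat f\|_2\ll_R\|f\|_{L^2(\vol)}$ for every bounded real Borel
function $f$ that vanishes on $\{\|x\|>R\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda^\pr$ be the set of primitive points of $\Lambda$, that is, those
which are shortest on their ray. Then
$\Lambda=\bigsqcup_{k\geq1}k\Lambda^\pr$. If $v=(p,q)$ and $v'=(p',q')$ are
distinct points of $\Lambda_0^\pr$, then $p/q$ and $p'/q'$ are distinct unit
vectors, so the integer $qq'-p\cdot p'$ is positive. Therefore, for every
$g\in G$,
\[
\|gv-gv'\|^2\geq Q(gv-gv')=Q(v-v')=2(qq'-p\cdot p')\geq2.
\]
It follows that $\Lambda^\pr$ has at most $M_R$ points of norm at most $R$, where
$M_R$ does not depend on $\Lambda\in\cX$.

The measure $\vol^\pr(E):=\int_\cX|\Lambda^\pr\cap E|\,d\mu(\Lambda)$ on $\cV$ is
thus finite on bounded sets. Being non-zero and $G$-invariant, it is a positive
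multiple of $r^{-1}dy\,dr$. In particular $\vol^\pr(kE)=k^d\vol^\pr(E)$. Write
$\widehat f=\sum_{k\geq1}f_k$, where
$f_k(\Lambda):=\sum_{x\in\Lambda^\pr}f(kx)$. In case (i),
\[
\int_\cX f_k\,d\mu=k^{-d}\int_\cV f\,d\!\vol^\pr,
\]
so we take $\vol:=\zeta(d)\vol^\pr$. In case (ii), the sum defining $f_k$ has at
most $M_R$ non-zero terms, and the Cauchy--Schwarz inequality gives
\[
\|f_k\|_2^2\leq M_R\int_\cX\sum_{x\in\Lambda^\pr}f(kx)^2\,d\mu(\Lambda)
=M_R\,k^{-d}\int_\cV f^2\,d\!\vol^\pr.
\]
Since $\sum_kk^{-d/2}<\infty$, the triangle inequality completes the proof.
\end{proof}

Put $C_{c,d}:=\vol(F_1)>0$, so that $\vol(F_T)=C_{c,d}\,T$. We shall study the
discrepancy
\[
\sD_T(\Lambda):=\widehat\chi_T(\Lambda)-C_{c,d}\,T=|\Lambda\cap F_T|-\vol(F_T).
\]
By Lemma~\ref{lem:siegel}, it belongs to $L^2(\cX)$ and has mean zero. Since
$F_{T+t}=F_T\sqcup a_{-T}F_t$,
\begin{equation}\label{eq:cocycle}
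\sD_{T+t}=\sD_T+\sD_t\circ a_T,\qquad\text{and hence}\qquad
\sD_{nb}=\sum_{j=0}^{n-1}\sD_b\circ a^j.
\end{equation}

\subsection{Approximation of the counting function}

We first record an elementary fact. If $\psi\in L^2$ and $\tau$ preserves the
underlying probability measure, then
\begin{equation}\label{eq:small}
\psi\circ\tau^n=o(\sqrt n)\qquad\text{almost surely}.
\end{equation}
Indeed, for each $\varepsilon>0$ the probabilities of the events
$\{|\psi\circ\tau^n|^2>\varepsilon n\}$, $n\geq 1$, add up to at most
$\|\psi\|_2^2/\varepsilon$, and the Borel--Cantelli lemma applies.

Let $e_0:=(0,\dots,0,1,1)\in\cV$; its coordinates are $(y,r,s)=(0,2,0)$. For
$g\in G$, define $\alpha_g\in S^d$ and $\lambda_g>0$ by
$g(\alpha_g,1)=\lambda_ge_0$.

\begin{lem}\label{lem:compare}
For Haar-almost every $g\in G$, as $T\to\infty$,
\[
\sN_{T,c}(\alpha_g)-C_{c,d}\,T=\sD_{nb}(g\Lambda_0)+o(\sqrt T),
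\qquad\text{where } n=\lfloor T/b\rfloor .
\]
\end{lem}

\begin{proof}
In this proof, implied constants may depend on $g$. Write $\alpha=\alpha_g$,
$\lambda=\lambda_g$ and $\Lambda=g\Lambda_0$. Let $x=g(p,q)\in\Lambda$ have
coordinates $(y,r,s)$. Since $g$ preserves $B$,
\[
q-\alpha\cdot p=-B(x,\lambda e_0)=\lambda s.
\]
The last coordinate $q$ of $g^{-1}x$ is a linear function of $x$ that takes the
value $1/\lambda$ at $e_0$. So there is a linear form $L$, depending only on $g$,
with
\begin{equation}\label{eq:q}
2\lambda q=r+L(y,s).
\end{equation}
Consequently,
\begin{equation}\label{eq:distance}
\|q\alpha-p\|^2=2q(q-\alpha\cdot p)=2\lambda qs=\|y\|^2+sL(y,s).
\end{equation}

We compare the sets
\[
A:=\{x\in\Lambda:\|q\alpha-p\|<c\}\qquad\text{and}\qquad
A':=\{x\in\Lambda:\|y\|<c,\ r\geq c\}.
\]
On $A$ we have $s\ll1/q$ by \eqref{eq:distance}, and $r\ll\|x\|\ll q$, so
$\|y\|^2=rs\ll1$. On $A'$ we have $s=\|y\|^2/r<c$. Thus $y$ and $s$ are bounded
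on $A\cup A'$. In particular, only finitely many points of $A\cup A'$ have $r$
below any given bound. If $x\in A\triangle A'$ and $r\geq c$, then $c^2$ lies
between $\|y\|^2$ and $\|q\alpha-p\|^2$, and \eqref{eq:distance} gives
$\big|\|y\|^2-c^2\big|\ll s\ll1/r$. Hence all but finitely many points of
$A\triangle A'$ belong to
\[
W:=\big\{x\in\cV:\ r\geq1,\ \big|\|y\|^2-c^2\big|\leq r^{-1/2}\big\}.
\]
This set does not depend on $g$, and $\vol(W)\ll\int_1^\infty r^{-3/2}dr<\infty$.
By Lemma~\ref{lem:siegel}(i), for almost every $g$ the set $\Lambda\cap W$ is
finite, and so is $A\triangle A'$. For such $g$,
\[
\sN_{T,c}(\alpha)=\big|\{x\in A':q<\cosh T\}\big|+O(1).
\]

By \eqref{eq:q} we have $q\asymp r$ on $A'$. Also $\cosh T\asymp2^n$. Hence there
is an integer $j=j(g)\geq1$ such that, for all $n\geq j$,
\[
\widehat\chi_{(n-j)b}(\Lambda)\leq\big|\{x\in A':q<\cosh T\}\big|
\leq\widehat\chi_{(n+j)b}(\Lambda).
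\]
The number $\widehat\chi_{nb}(\Lambda)$ lies between the same two bounds. Their
difference is $\sum_{i=n-j}^{n+j-1}\widehat\chi_b(a^i\Lambda)$, which is
$o(\sqrt n)$ for almost every $g$ by \eqref{eq:small}. Since $T=nb+O(1)$, the
lemma follows.
\end{proof}

To use this lemma, fix a probability measure $\nu$ on $G$ whose density with
respect to Haar measure is continuous, compactly supported and right
$K$-invariant. If $g$ has law $\nu$, then:
\begin{enumerate}
\item[(a)] $\alpha_g$ has law $\mu_{S^d}$, because $\alpha_{gk}=k^{-1}\alpha_g$
for $k\in K$;
\item[(b)] $g\Lambda_0$ has law $\rho\,d\mu$ for some $\rho\in C_c(\cX)$,
obtained by summing the density of $\nu$ over cosets of $\Gamma$.
\end{enumerate}

\subsection{Estimates on correlations}

For a smooth function $\varphi$ on $\cX$, let $\cS_l(\varphi)$ be the sum of the
$L^2$ norms of its derivatives of order at most $l$, taken along a fixed basis of
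the Lie algebra of $G$. We use the decay of matrix coefficients in the following
standard form.

\begin{thm}[{see \cite[Corollary 3.5]{KM99}}]\label{thm:mixing}
There are $\delta\in(0,1]$ and $l\geq1$ such that
\[
|\langle\varphi\circ g,\psi\rangle|\ll\|g\|^{-\delta}\,\cS_l(\varphi)\,\cS_l(\psi)
\]
for all $g\in G$ and all smooth $\varphi,\psi\in L^2(\cX)$ of mean zero whose
derivatives are square-integrable. In particular, the flow $(a_t)$ is mixing on
$(\cX,\mu)$.
\end{thm}

\begin{lem}\label{lem:correlation}
There is $\eta\in(0,\frac12)$ such that, for every $T>0$ and $g\in G$,
\begin{align}
\|\sD_T\circ g-\sD_T\|_2&\ll_T\|g-I\|^{1/2},\label{eq:near}\\
|\langle\sD_T\circ g,\sD_T\rangle|&\ll_T\|g\|^{-\eta}.\label{eq:far}
\end{align}
\end{lem}

\begin{proof}
In \eqref{eq:near} we may assume that $\|g-I\|$ is small. In the chart $(y,r)$,
the set $F_T$ is a cylinder with compact closure in $\bR^d\times(0,\infty)$, and
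$g^{-1}F_T\triangle F_T$ lies within distance $O_T(\|g-I\|)$ of its boundary.
This symmetric difference therefore stays in a fixed ball and has volume
$O_T(\|g-I\|)$. Now apply Lemma~\ref{lem:siegel}(ii) to
$f=\chi_T\circ g-\chi_T$.

For $0<\varepsilon\leq1$, take a smooth probability density $w_\varepsilon$ on
$G$, supported in $\{g':\|g'-I\|<\varepsilon\}$, whose derivatives of order at
most $l$ have $L^1$ norm $O(\varepsilon^{-l})$. The smooth function
$\varphi:=\int_Gw_\varepsilon(g')\,\sD_T\circ g'\,dg'$ has mean zero and
satisfies $\cS_l(\varphi)\ll_T\varepsilon^{-l}$. By \eqref{eq:near},
$\|\varphi-\sD_T\|_2\ll_T\varepsilon^{1/2}$. Theorem~\ref{thm:mixing} gives
\[
|\langle\sD_T\circ g,\sD_T\rangle|\ll_T\varepsilon^{1/2}+\varepsilon^{-2l}\|g\|^{-\delta}.
\]
With $\eta=\delta/(4l+1)$ and $\varepsilon=\|g\|^{-2\eta}$, this is
\eqref{eq:far}.
\end{proof}

\subsection{Constructing the martingale}

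Let $\Omega:=\cX\times(\{0,1\}^d)^\bZ$. We give a point $(\Lambda,\omega)$ of
$\Omega$ the law under which $\Lambda$ is distributed according to $\mu$, each
digit $\omega_j$ is uniform on $\{0,1\}^d$, and all these variables are
independent. Functions on $\cX$ are viewed as functions on $\Omega$. The map
\[
\tau\big(\Lambda,(\omega_j)_{j\in\bZ}\big):=\big(a\Lambda,(\omega_{j+1})_{j\in\bZ}\big)
\]
is invertible and measure-preserving. It is a product of two mixing maps, and so
it is ergodic.

\begin{prop}\label{prop:martingale}
There are real functions $m,h\in L^2(\Omega)$ such that $(m\circ\tau^j)_{j\geq0}$
is a sequence of martingale differences and
\begin{equation}\label{eq:decomposition}
\sD_b=m+h\circ\tau-h.
\end{equation}
\end{prop}

\begin{proof}
\emph{The filtration.} For $n\in\bZ$, set
\[
\theta_n:=\sum_{j\geq1}2^{-j}\omega_{n+j}\in[0,1]^d,\qquad
Y_n:=u_{-\theta_n}a^n\Lambda\in\cX.
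\]
Let $\cF_n$ be the $\sigma$-algebra generated by $Y_n$ and
$(\omega_j)_{j\leq n}$, and let $\bE_n$ denote conditional expectation with
respect to $\cF_n$. From \eqref{eq:commute} and
$2\theta_n=\omega_{n+1}+\theta_{n+1}$ we obtain
\begin{equation}\label{eq:walk}
Y_{n+1}=u_{\omega_{n+1}}aY_n\qquad\text{and}\qquad
\Lambda=u_{2^{-n}\theta_n}a^{-n}Y_n.
\end{equation}
The first identity recovers $Y_n$ from $Y_{n+1}$ and $\omega_{n+1}$, so
$\cF_n\subset\cF_{n+1}$. Since $Y_n\circ\tau=Y_{n+1}$, we also have
$\tau^{-1}\cF_n=\cF_{n+1}$.

\emph{Conditional expectations.} For each fixed $\omega$, the variable $Y_n$ has
law $\mu$, because $\mu$ is $G$-invariant. Thus $Y_n$ has law $\mu$ and is
independent of $\omega$. It follows that $\theta_n$, which is uniform on
$[0,1]^d$, is independent of $\cF_n$. Write $\phi:=\sD_b$. The second identity in
\eqref{eq:walk} now gives
\[
\bE_n\phi=\int_{[0,1]^d}\phi\big(u_{2^{-n}z}\,a^{-n}Y_n\big)\,dz.
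\]
As $a^{-n}Y_n$ has law $\mu$, squaring and integrating yields
\[
\|\bE_n\phi\|_2^2=\iint\big\langle\phi\circ u_{2^{-n}(z-z')},\phi\big\rangle\,dz\,dz',
\]
where $z$ and $z'$ range over $[0,1]^d$. For $n\leq0$, we use \eqref{eq:far} and
$\|u_z\|\gg\|z\|$ to get
\[
\|\bE_n\phi\|_2^2\ll2^{-\eta|n|}\iint\|z-z'\|^{-\eta}\,dz\,dz'\ll2^{-\eta|n|}.
\]
For $n\geq0$, we use \eqref{eq:near} and the bound $\|u_z-I\|\ll\|z\|$, valid for
$\|z\|\leq\sqrt d$, to get
\[
\|\phi-\bE_n\phi\|_2^2=\|\phi\|_2^2-\|\bE_n\phi\|_2^2
=\iint\big\langle\phi-\phi\circ u_{2^{-n}(z-z')},\phi\big\rangle\,dz\,dz'\ll2^{-n/2}.
\]
Hence the differences $\Delta_n:=\bE_n\phi-\bE_{n-1}\phi$ satisfy
\[
\|\Delta_n\|_2\ll2^{-\eta|n|/2}\qquad\text{and}\qquad
\phi=\sum_{n\in\bZ}\Delta_n\quad\text{in }L^2(\Omega).
\]

\emph{Gordin's decomposition.} Each $\Delta_n\circ\tau^{-n}$ is
$\cF_0$-measurable and is annihilated by $\bE_{-1}$. The same is then true of
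\[
m:=\sum_{n\in\bZ}\Delta_n\circ\tau^{-n},
\]
so $(m\circ\tau^j)$ is a sequence of martingale differences for $(\cF_j)$. Put
\[
h_n:=\sum_{j=1}^{n}\Delta_n\circ\tau^{-j}\quad(n\geq0),\qquad
h_n:=-\sum_{j=0}^{|n|-1}\Delta_n\circ\tau^{j}\quad(n<0).
\]
Then $h_n\circ\tau-h_n=\Delta_n-\Delta_n\circ\tau^{-n}$ and
$\|h_n\|_2\leq|n|\,\|\Delta_n\|_2$. The series $h:=\sum_nh_n$ therefore converges
in $L^2(\Omega)$, and \eqref{eq:decomposition} holds.
\end{proof}

Combining \eqref{eq:cocycle} and \eqref{eq:decomposition}, we arrive at the
identity from which both main theorems follow:
\begin{equation}\label{eq:main}
\sD_{nb}=\mathsf M_n+h\circ\tau^n-h,\qquad\text{where}\quad
\mathsf M_n:=\sum_{j=0}^{n-1}m\circ\tau^j.
\end{equation}

\subsection{Proof of the effective estimate}

\begin{proof}[Proof of Theorem \ref{thm:first}]
It suffices to treat each rational $\varepsilon>0$ separately. The partial sums
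of $\sum_{j\geq1}j^{-1/2-\varepsilon}\,m\circ\tau^j$ form a martingale that is
bounded in $L^2$, so they converge almost surely. By Kronecker's lemma,
$\mathsf M_n=o(n^{1/2+\varepsilon})$ almost surely. By \eqref{eq:main} and
\eqref{eq:small}, the same bound holds for $\sD_{nb}$. Since $\sD_{nb}$ does not
depend on the digits, we have $\sD_{nb}(\Lambda)=o(n^{1/2+\varepsilon})$ for
$\mu$-almost every $\Lambda$. Lemma~\ref{lem:compare} and property (b) of $\nu$
now give
\[
\sN_{T,c}(\alpha_g)=C_{c,d}\,T+o\big(T^{\frac12+\varepsilon}\big)
\]
for $\nu$-almost every $g$. By property (a), this is the assertion of the
theorem.
\end{proof}

\section{CLT for the counting function}\label{sec:clt}

We keep the notation of \eqref{eq:main} and define $\sigma:=\|m\|_2/\sqrt b$.

\subsection{The variance}

\begin{prop}\label{prop:variance}
We have $\sigma>0$, and $\sigma^2$ is the sum of the absolutely convergent series
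\begin{equation}\label{eq:variance}
\sigma^2=\sum_{t\in\bZ}\Big(\int_\cX(\widehat\chi_1\circ a_t)\,\widehat\chi_1\,d\mu
-C_{c,d}^2\Big).
\end{equation}
\end{prop}

\begin{proof}
Martingale differences are orthogonal, so \eqref{eq:main} gives
$\|\sD_{nb}\|_2=\sigma\sqrt{nb}+O(1)$. For $n=\lfloor T/b\rfloor$, we have
$\|\sD_T-\sD_{nb}\|_2\leq\|\widehat\chi_b\|_2+C_{c,d}\,b$ by \eqref{eq:cocycle}.
Hence $\|\sD_T\|_2^2/T\to\sigma^2$. On the other hand, when $T$ is a positive
integer, \eqref{eq:cocycle} gives
\[
\frac{\|\sD_T\|_2^2}{T}=\sum_{t\in\bZ,\ |t|<T}\Big(1-\frac{|t|}T\Big)
\langle\sD_1\circ a_t,\sD_1\rangle .
\]
The correlations are $O(e^{-\eta|t|})$ by \eqref{eq:far}. Letting $T\to\infty$
proves \eqref{eq:variance}.

Suppose that $\sigma=0$, so that $m=0$. Integrating \eqref{eq:decomposition} over
the digits, we find a real $H\in L^2(\cX)$ with $\sD_b=H\circ a-H$. Fix $t>0$.
Expanding $\sD_{t+b}$ by \eqref{eq:cocycle} in the two possible ways gives
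\[
\sD_t\circ a-\sD_t=\sD_b\circ a_t-\sD_b=(H\circ a_t-H)\circ a-(H\circ a_t-H).
\]
Thus $\sD_t-(H\circ a_t-H)$ is $a$-invariant. It has mean zero, so it vanishes
almost everywhere by ergodicity. Since $\sD_t+C_{c,d}\,t$ is integer-valued, the
function $\psi:=e^{2\pi iH}$ satisfies
\[
\langle\psi\circ a_t,\psi\rangle=\int_\cX e^{2\pi i\sD_t}\,d\mu=e^{-2\pi iC_{c,d}t}
\qquad\text{for all }t>0.
\]
As $t\to\infty$, the left side converges because the flow is mixing. The right
side does not converge, because $C_{c,d}>0$. This contradiction shows that
$\sigma>0$.
\end{proof}

\subsection{Proof of the CLT}

The first part of the following theorem is due to Billingsley and Ibragimov. The
second part is due to Stout, and is needed only for \eqref{eq:lil}.

\begin{thm}[\cite{Bil61,Ibr63,Sto70}]\label{thm:martingale}
Let $(X_j)_{j\geq0}$ be a stationary ergodic sequence of real martingale
differences with $0<\|X_0\|_2<\infty$, and let
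$\mathsf M_n=X_0+\dots+X_{n-1}$. Then:
\begin{enumerate}
\item[(i)] $\mathsf M_n/\sqrt n$ converges in distribution to the centered normal
law with variance $\|X_0\|_2^2$;
\item[(ii)] $\limsup_{n\to\infty}\mathsf M_n/\sqrt{2n\log\log n}=\|X_0\|_2$
almost surely.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Theorem~\ref{thm:martingale} applies to $X_j=m\circ\tau^j$, by the ergodicity of
$\tau$ and Propositions~\ref{prop:martingale} and~\ref{prop:variance}. Fix
$\beta\in\bR$ and put
\[
\psi_n:=\exp\big(i\beta\,\sD_{nb}/\sqrt{nb}\,\big)\in L^2(\cX).
\]
Since $h\circ\tau^n-h$ is bounded in $L^2$, part (i) and \eqref{eq:main} show
that $\int\psi_n\,d\mu\to e^{-\sigma^2\beta^2/2}$.

We next change the measure. By \eqref{eq:cocycle},
$\sD_{nb}\circ a-\sD_{nb}=\sD_b\circ a^n-\sD_b$, and so
\[
\|\psi_n\circ a-\psi_n\|_2\leq\frac{2|\beta|\,\|\sD_b\|_2}{\sqrt{nb}}\longrightarrow0.
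\]
Every weak limit point in $L^2(\cX)$ of the bounded sequence $(\psi_n)$ is
therefore $a$-invariant. By ergodicity it is constant, and its value is its
integral $e^{-\sigma^2\beta^2/2}$. Hence $\psi_n$ converges weakly to this
constant. Pairing with the density $\rho$ from property (b), we get
\[
\int_G\psi_n(g\Lambda_0)\,d\nu(g)=\int_\cX\psi_n\,\rho\,d\mu
\longrightarrow e^{-\sigma^2\beta^2/2}.
\]
By L\'evy's continuity theorem, the law of $\sD_{nb}(g\Lambda_0)/\sqrt{nb}$ under
$\nu$ converges to the centered normal law with variance $\sigma^2$. By
Lemma~\ref{lem:compare} and Slutsky's lemma, so does the law of
$(\sN_{T,c}(\alpha_g)-C_{c,d}\,T)/\sqrt T$ as $T\to\infty$. Since $\alpha_g$ has
law $\mu_{S^d}$ and $\Norm_\sigma$ is continuous, this proves \eqref{eq:clt} for
every $\xi\in\bR$.

Finally, part (ii), together with \eqref{eq:main} and \eqref{eq:small}, gives
\[
\limsup_{n\to\infty}\frac{\sD_{nb}(\Lambda)}{\sqrt{2nb\log\log n}}=\sigma
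\qquad\text{for $\mu$-almost every }\Lambda .
\]
By Lemma~\ref{lem:compare} and properties (a) and (b), this implies
\eqref{eq:lil}.
\end{proof}

\end{document}
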